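\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sparsifying beyond sums:\\ dimension reduction for all monotone norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study functions $F(x)=\Phi(N_1(x),\dots,N_m(x))$, where $N_1,\dots,N_m$ are seminorms on $\R^n$ and $\Phi$ is any monotone norm on $\R^m$. We show that if $\Phi$ has cotype $q$, then $F$ is $(1+\e)$-approximated by a monotone norm of $n^{q/2}(\e^{-1}\log n)^{O(q)}$ nonnegative combinations of the $N_i$. For cotype $2$ this number is nearly linear in $n$. No additivity, symmetry or smoothness is assumed.

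In particular, every $n$-dimensional subspace of a Banach lattice of cotype $q$ embeds almost isometrically into a space with a $1$-unconditional basis of dimension $n^{q/2}(\log n)^{O(q)}$. Thus the dimension bounds of Bourgain, Lindenstrauss and Milman for $L_q$ hold for all Banach lattices. We determine the optimal exponent for every infinite-dimensional lattice: it is half the cotype index. Sampling alone cannot achieve this. If one may only keep a subset of the terms, the optimal exponent is $(q+1)/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Many objectives in optimization and statistics aggregate a large number of simple measurements of a vector $x\in\R^n$. Sparsification asks how many measurements are needed to approximate the objective everywhere.

When the aggregation is a \emph{sum}, the answer is well understood. For $\|Ax\|_p^p$, about $n^{\max\{1,p/2\}}$ reweighted rows of $A$ suffice \cite{BLM89,Tal90,Tal95}. The logarithmic factors in this bound were removed for $p=2$ in \cite{BSS12}, and for the other $p\ge1$ this year \cite{RR26,DK26a,DK26b,PT26}. Jambulapati, Lee, Liu and Sidford obtained near-linear bounds for sums of arbitrary norms \cite{JLLS23}. They then did so for generalized linear models $\sum_i f_i(\ip{a_i}{x})$ whose losses grow at most quadratically \cite{JLLS24}.

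All of these results use additivity, and it is natural to ask whether the phenomenon depends on it. We therefore consider
\begin{equation}\label{eq:F}
F(x)=\Phi(N(x)),\qquad N(x):=(N_1(x),\dots,N_m(x)),
\end{equation}
where the $N_i$ are seminorms on $\R^n$ and $\Phi$ is an arbitrary monotone norm. The basic case is $N_i(x)=|\ip{a_i}{x}|$, that is, $F(x)=\Phi(Ax)$. The goal is to write $F$, approximately, in the form \eqref{eq:F} with far fewer terms.

Monotonicity is what makes this a real constraint: there are $n$-dimensional norms that need exponentially many linear measurements \cite{FJS91}. A net argument shows that $(3/\e)^n$ terms always suffice, and we know of no better bound in the literature for general $\Phi$ of finite cotype.

Our main result is that additivity is not needed. Quadratic growth, in the form of cotype $2$, already gives a nearly linear number of terms, and cotype $q$ gives the same exponent as $\ell_q$. The main obstacle is that importance sampling, the usual tool, provably needs $n^{3/2}$ terms in cotype $2$. We get below this by sampling at many scales and then adding the sampled terms together in groups.

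\subsection{Hypotheses and results for sparsification}

Inequalities, absolute values and minima of vectors are taken coordinatewise, and $y\one_T$ is the restriction of $y$ to $T\subseteq[m]$. Let $2\le q<\infty$ and $\Gamma\ge1$. We consider norms $\Phi$ on $\R^m$ with two properties.
\begin{enumerate}[label=(P\arabic*)]
\item (Monotone) $|y|\le|z|$ implies $\Phi(y)\le\Phi(z)$.
\item (Lower $q$-estimate) $\big(\sum_l\Phi(y\one_{T_l})^q\big)^{1/q}\le\Gamma\,\Phi(y)$ for all $y$ and all disjoint $T_1,T_2,\ldots\subseteq[m]$.
\end{enumerate}
A monotone norm with Rademacher cotype $q$ constant $\Gamma$ satisfies (P2), since changing the signs of disjoint pieces does not change the norm.

\begin{theorem}\label{thm:main}
Suppose $\Phi$ satisfies \textup{(P1)} and \textup{(P2)}. Let $N_1,\dots,N_m$ be seminorms on $\R^n$ and let $0<\e<1/2$. There are a nonnegative matrix $S\in\R^{M\times m}$, with at most $\sqrt n$ nonzero entries in each row, and a monotone norm $\Psi$ on $\R^M$ such that
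\[
(1-\e)\,\Phi(N(x))\le\Psi(S\,N(x))\le\Phi(N(x))\qquad\forall x\in\R^n,
\]
and
\begin{equation}\label{eq:size}
M\lesssim_q \frac{\Gamma^q\,n^{q/2}}{\e^{q+3}}\Big(\log\frac{2n\Gamma}{\e}\Big)^{q+6}.
\end{equation}
Likewise, for every $A\in\R^{m\times n}$ there are such $S$ and $\Psi$ with $(1-\e)\Phi(Ax)\le\Psi(SAx)\le\Phi(Ax)$ for all $x\in\R^n$.
\end{theorem}

The bound does not depend on $m$. If the new terms must be a subset of the old ones, our proof loses a factor $\sqrt n$.

\begin{theorem}\label{thm:subset}
In Theorem~\ref{thm:main}, one may require each row of $S$ to have a single nonzero entry, provided that $n^{q/2}$ is replaced by $n^{(q+1)/2}$ in \eqref{eq:size}.
\end{theorem}

Both exponents are optimal, for any constant approximation factor.

\begin{theorem}\label{thm:lower}
Fix $q\ge2$ and $D\ge1$, and let $n$ be sufficiently large.
\begin{enumerate}[label=\textup{(\alph*)}]
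\item There is a matrix $A$ with $n$ columns such that the following holds. If $\tilde A\in\R^{M\times n}$ is any matrix and $\Psi$ is a monotone norm with $\|Ax\|_q/D\le\Psi(\tilde Ax)\le\|Ax\|_q$ for all $x$, then $M\gtrsim_{q,D}(n/\log n)^{q/2}$.
\item There are a mixed norm $\Phi$ of type $\ell_q(\ell_1)$, which satisfies \textup{(P2)} with $\Gamma=1$, and a matrix $A$ with $2n$ columns such that the following holds. If $I$ is a set of rows and $\Psi$ is a monotone norm with $\Phi(Ax)/D\le\Psi((Ax)_I)\le\Phi(Ax)$ for all $x$, then $|I|\gtrsim_{q,D}n^{(q+1)/2}/(\log n)^{(q-1)/2}$.
\end{enumerate}
\end{theorem}

\subsection{Banach lattices and non-additive losses}

Let $X$ be an infinite-dimensional real Banach lattice, and let $q_X\in[2,\infty]$ be the infimum of the $q$ for which $X$ has cotype $q$. Let $U_X(n,D)$ be the least $M$ such that every subspace of $X$ of dimension at most $n$ embeds, with distortion at most $D$, into an $M$-dimensional space with a $1$-unconditional basis.

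\begin{corollary}\label{cor:lattice}
Fix $D>1$. If $X$ has cotype $q$, then $U_X(n,D)\lesssim_{X,q,D}n^{q/2}(\log 2n)^{q+6}$. For every $X$,
\[
\lim_{n\to\infty}\frac{\log U_X(n,D)}{\log n}=\frac{q_X}{2}.
\]
\end{corollary}

So the required dimension is polynomial exactly when $X$ has finite cotype, and it is $n^{1+o(1)}$ exactly when $q_X=2$.

Homogeneity is not essential either. In the next statement the loss need only be \emph{superadditive}. For $q=2$ it includes the Huber loss, which is additive. It also includes $\sum_G(\sum_{i\in G}|y_i|)^2$ for any family of groups $G$ covering $[m]$, overlapping or not.

\begin{corollary}\label{cor:loss}
Let $L:\R^m\to\R_+$ be convex, monotone in the sense of \textup{(P1)}, and positive away from $0$. Suppose that $L(y+z)\ge L(y)+L(z)$ when $y,z$ have disjoint supports, and that $L(\lambda y)\le\lambda^qL(y)$ for $\lambda\ge1$. Let $A\in\R^{m\times n}$, $0<\e<1/2$ and $0<s_{\min}<s_{\max}$. There are a matrix $\tilde A\in\R^{M\times n}$ and a convex monotone function $\tilde L$ such that
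\[
(1-\e)L(Ax)\le\tilde L(\tilde Ax)\le L(Ax)\qquad\text{whenever } s_{\min}\le L(Ax)\le s_{\max},
\]
with $M\lesssim_q n^{q/2}\e^{-q-3}\log^{q+6}(2n/\e)\,\log(2s_{\max}/s_{\min})$.
\end{corollary}

\subsection{Discussion of the hypotheses}

\paragraph{Examples.}
Every norm built by composing weighted $\ell_p$ norms with exponents in $[1,2]$ satisfies (P2) with $q=2$ and $\Gamma=1$, by Minkowski's inequality. The depth may be arbitrary and the groups may overlap. Already $\ell_2(\ell_1)$ does not embed into $L_1$ with bounded distortion \cite{KS85}, so Theorem~\ref{thm:main} does not reduce to $\ell_1$ sparsification.

\paragraph{The outer norm has to change.}
One cannot take $\Psi$ to be $\Phi$ applied to a reweighted subset of the rows. Consider the Huber-type norm
\[
\Phi(y)=\inf\{\|u\|_1+m^{1/4}\|v\|_2:u+v=y\}.
\]
Its dual norm is $\max\{\|z\|_\infty,m^{-1/4}\|z\|_2\}$, and it satisfies (P2) with $q=2$ and $\Gamma=1$. Let $A$ consist of $m/n$ copies of the identity, with $m\ge n^2$. Then $\Phi(Ax)$ is a multiple of $\|x\|_2$. On vectors with at most $\sqrt m$ nonzero entries, however, $\Phi$ equals the $\ell_1$ norm. So every reweighting of at most $\sqrt m$ rows has distortion at least $\sqrt n$, however large $m$ is.

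\paragraph{Comparison with earlier work.}
Linear sketches are known for Orlicz norms \cite{ALSZZ18} and for permutation-invariant norms \cite{SWYZZ19}. They are oblivious to $A$, but their distortion grows with the dimension. For sums of squares of arbitrary seminorms, \cite{JLLS23} keeps $\tilde O(n^{3/2}/\e^2)$ of the terms. Theorem~\ref{thm:main} gives $\tilde O_\e(n)$ terms there, at the price of grouping terms and changing the outer norm.

\paragraph{What is not proved.}
Our results are existence theorems. The norm $\Psi$ is defined by an infimum. We do not show that it can be evaluated efficiently or that it inherits (P2). We have not optimized the powers of $\e$ and $\log n$. For sums, the results cited above have better lower-order factors and preserve the form of the objective.

\subsection{Importance sampling and multiscale hashing}

Since $\Phi$ is not a sum, the usual unbiased estimator of $F(x)$ is not available. We prove a statement about inequalities instead. We choose $S$ so that if $SN(x)\le\sum_jSN(x_j)$ holds in every coordinate, then $N(x)\le\sum_jN(x_j)$ holds up to an error that is small in the norm $\Phi$. The largest monotone norm with $\Psi(SN(x))\le F(x)$ for all $x$ then approximates $F$.

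Here is the idea for $q=2$, ignoring logarithms and $\e$. Normalize the terms so that a typical coordinate of $N(x)$ has size at most $1$ when $F(x)\le1$. Consider the set of coordinates on which $N(x)$ exceeds $\sum_jN(x_j)$ by about $t$, where $1\le t\le\sqrt n$.
\begin{itemize}
\item There is a probability measure $\sigma_t$ on the terms such that this set matters only if its measure is at least $1/t^2$.
\item Up to approximation, there are only $\exp(n/t)$ such sets.
\end{itemize}
Thus $nt$ samples from $\sigma_t$ hit every set that matters. At $t=\sqrt n$ this is the bound $n^{3/2}$.

The samples are needed only to reveal entries of size $t$, while typical entries have size $1$. We can therefore add up about $t$ samples without hiding a large one, which leaves $n$ sums at every scale. The delicate point is that $x$ and the $x_j$ are chosen after the groups, and they have far more than $n/t$ degrees of freedom. We handle this in Lemma~\ref{lem:scale}.

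Several ingredients come from earlier work. The normalization and Lemma~\ref{lem:cover} are from \cite{JLLS23}, and the use of one distribution per scale follows \cite{JLLS24}. Lemma~\ref{lem:prices} uses supporting prices from combinatorial auctions \cite{DNS10}, and its first conclusion is close to Pisier's factorization theorem \cite{Pis86}. Lemma~\ref{lem:hull} uses Maurey's empirical method. Subsampling followed by hashing is a standard design in streaming algorithms \cite{IW05,CM05}.

\subsection{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and subscripts indicate other dependencies. The letters $C,c$ denote positive universal constants. We use the Chernoff, Bernstein and bounded differences inequalities, and the following two standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item (Borell's lemma \cite[Appendix III]{MS86}) If $Z$ is log-concave and $N$ is a seminorm, then $\Pr[N(Z)>u\,\E N(Z)]\le2e^{-cu}$ for $u>0$.
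\item (\cite[Chapters 4 and 6]{LT91}) The Rademacher average of a class of functions on points $i_1,\dots,i_p$ is $\E\sup_f|\frac1p\sum_j\pm f(i_j)|$. The expected uniform deviation of empirical means from true means is at most twice the expected Rademacher average. Composition with a $\Lambda$-Lipschitz function vanishing at $0$ multiplies the average by at most $2\Lambda$. For $K$ functions bounded by $b$, the average is $O(b\sqrt{\log(2K)/p})$.
\end{enumerate}

\paragraph{Normalization.}
Put $\|x\|:=\Phi(N(x))$. After deleting the zero seminorms and dividing by the common kernel, we may assume that this is a norm. Let $Z$ have density proportional to $e^{-\|z\|}$. Integration in polar coordinates gives $\E\|Z\|=n$.

Let $\theta_i:=\E N_i(Z)/n$. Replace $N_i$ by $N_i/\theta_i$ and $\Phi(y)$ by $\Phi(\theta_1y_1,\dots,\theta_my_m)$. This changes neither $\|\cdot\|$ nor $\Gamma$. Now $\E N_i(Z)=n$ for every $i$, and Jensen's inequality gives
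\begin{equation}\label{eq:one}
\Phi(\one)=\Phi(\E N(Z))/n\le1.
\end{equation}
The density of $x+Z$ is at most $e^{\|x\|}$ times that of $Z$. For $\|x\|\le1$ we get $N_i(x)\le\E N_i(x+Z)\le en$. Define the compact convex set
\[
\cC:=\operatorname{conv}\{N(x):\|x\|\le1\}\subseteq\R^m,
\]
whose elements we view as functions on $[m]$. Then
\begin{equation}\label{eq:C}
\Phi(f)\le1\quad\text{and}\quad0\le f\le3n\qquad\forall f\in\cC.
\end{equation}
By homogeneity, $\sum_jN(x_j)\in\cC$ whenever $\sum_j\|x_j\|\le1$. It is convenient to add a dummy index $0$ with $N_0=0$, so that $f(0)=0$ for $f\in\cC$.

\paragraph{Scales.}
Let $\delta:=\e/4$, let $\cT$ be the set of numbers $2^j\delta\le3n$ with $j\ge0$ an integer, and let $\eta:=\delta/|\cT|$. For $t\in\cT$, put
\[
\tau_t:=\min\{2t,\sqrt n\},\qquad k_t:=\big\lceil(\Gamma\tau_t/\eta)^q\big\rceil .
\]
Since $\tau_t\ge\eta$, we have $k_t\le2(\Gamma\tau_t/\eta)^q$. Finally, let $\ell:=C_q\log(2n\Gamma/\e)$, where $C_q$ is a sufficiently large constant depending on $q$. In particular $|\cT|\le\ell$.

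\section{Multiscale importance scores}

For $t\in\cT$ and $T\subseteq[m]$, define
\[
v_t(T):=\max_{f\in\cC}\Phi\big(\min\{f,2t\}\,\one_T\big).
\]
We need a distribution that gives substantial mass to every set with large $v_t$, and under which every $f\in\cC$ has small mean. The first property makes sampling work, and the second makes hashing work.

\begin{lemma}\label{lem:prices}
For every $t\in\cT$ there is a probability measure $\sigma_t$ on $\{0\}\cup[m]$ such that
\begin{align}
v_t(T)&\le\eta\,\big(1+k_t\,\sigma_t(T)\big)&&\forall\,T\subseteq[m],\label{eq:hit}\\
\int f\,d\sigma_t&\le2t/\tau_t&&\forall f\in\cC.\label{eq:mean}
\end{align}
\end{lemma}

\begin{proof}
We drop the subscript $t$. Choose disjoint, possibly empty, sets $T_1,\dots,T_k$ that maximize $W:=\sum_lv(T_l)$. We first show that
\begin{equation}\label{eq:W}
W\le W_0:=\Gamma\tau k^{1-1/q}.
\end{equation}
By (P2) and H\"older's inequality,
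\begin{equation}\label{eq:holder}
\sum_l\Phi(y\one_{T_l})\le\Gamma k^{1-1/q}\,\Phi(y)\qquad\forall y\in\R^m.
\end{equation}
Since $v(T_l)\le2t\,\Phi(\one_{T_l})$, this and \eqref{eq:one} give $W\le2t\,\Gamma k^{1-1/q}$.

For the other bound, let $b_l$ be the maximum of the seminorm $\Phi(N(x)\one_{T_l})$ over $\|x\|\le1$, attained at $x_l$. By convexity, $v(T_l)\le b_l$. The Hahn--Banach theorem gives $\varphi_l\in\R^n$ with $\ip{\varphi_l}{x_l}=b_l$ and $|\ip{\varphi_l}{x}|\le\Phi(N(x)\one_{T_l})$ for all $x$. Put $Q:=\sum_l\varphi_l\varphi_l^\top$. As $q\ge2$, (P2) and H\"older's inequality give $\ip{x}{Qx}\le\Gamma^2k^{1-2/q}\|x\|^2$. By Cauchy--Schwarz,
\[
\sum_lb_l^2\le\sum_l\ip{\varphi_l}{Q^+\varphi_l}\ip{x_l}{Qx_l}\le n\,\Gamma^2k^{1-2/q}.
\]
Hence $W\le\sum_lb_l\le\sqrt n\,\Gamma k^{1-1/q}$, which proves \eqref{eq:W}. The choice of $k$ gives $W_0\le\eta k$.

Let $f_l\in\cC$ attain $v(T_l)$. As $\Phi$ is a monotone norm, there is $\mu_l\in\R^m_+$ with $\ip{\mu_l}{|y|}\le\Phi(y)$ for all $y$, and with equality at $y=\min\{f_l,2t\}\one_{T_l}$. Define
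\[
w(i):=\mu_l(i)\min\{f_l(i),2t\}\quad\text{for } i\in T_l,
\]
and $w(i):=0$ elsewhere. Viewing $w$ as a measure, we have $w(T_l)=v(T_l)$, and $w(T')\le v(T')$ for every $T'\subseteq T_l$.

Choose $l_0$ with $v(T_{l_0})\le W/k$. Given $T$, consider the disjoint family consisting of $T$ and the sets $T_l\setminus T$ for $l\ne l_0$. Maximality of $W$ gives
\[
W\ge v(T)+\sum_{l\ne l_0}w(T_l\setminus T)\ge v(T)+W-W/k-w(T).
\]
Thus $v(T)\le\eta+w(T)$. Let $\sigma:=w/W_0$ on $[m]$, and put the remaining mass on $0$. Then \eqref{eq:hit} holds. For $f\in\cC$, \eqref{eq:holder} and \eqref{eq:C} give
\[
\sum_iw(i)f(i)\le2t\sum_l\Phi(f\one_{T_l})\le2t\,\Gamma k^{1-1/q},
\]
which is \eqref{eq:mean}.
\end{proof}

\section{Covering number bounds}

Throughout this section, $P$ is a multiset of indices from $\{0\}\cup[m]$ with $\log(2|P|)\le\ell$.

\subsection{Covering the unit ball}

\begin{lemma}\label{lem:cover}
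For every $s>0$ there is a set $\cN_s\subseteq\cC$ with $\log|\cN_s|\lesssim n\ell/s$ such that, for every $\|x\|\le1$, some $f\in\cN_s$ satisfies $|N(x)-f|\le s$ on $P$.
\end{lemma}

\begin{proof}
For $s\ge3n$, take $\cN_s=\{0\}$. Otherwise, let $H(z):=\max_{i\in P}N_i(z)$. By (F1) and a union bound, the set $K:=\{H\le R\}$ has $\Pr[Z\in K]\ge1/2$ for some $R\asymp n\ell$.

Suppose that points $x_1,\dots,x_r$ of the unit ball satisfy $H(x_a-x_b)>s$ for $a\ne b$. The translates $(2R/s)x_a+K$ are disjoint, and each has probability at least $\frac12e^{-2R/s}$. So $\log r\le\log2+2R/s\lesssim n\ell/s$. Take the vectors $N(x_a)$ for a maximal such family.
\end{proof}

\begin{lemma}\label{lem:empirical}
Let $a\ge1$, and let $X_1,\dots,X_u$ be independent random elements of $P$ with $\E f(X_j)\le a$ for all $f\in\cC$ and all $j$. Then
\[
\E\sup_{h\in\cC}\sum_{j=1}^uh(X_j)\lesssim\ell\,(ua+n\ell).
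\]
\end{lemma}

\begin{proof}
It suffices to consider $h=N(x)$ with $\|x\|\le1$. We have $h\le1+\sum_ss\,\one_{\{h>s\}}$, where $s$ ranges over the $O(\ell)$ powers of two in $[1,3n]$.

On $P$, the set $\{h>s\}$ is contained in $\{f>s/2\}$ for some $f\in\cN_{s/2}$. Let $Y_f$ count the $j$ with $f(X_j)>s/2$. By Markov's inequality, each of these events has probability at most $2a/s$. Hence
\[
\E\max_fY_f\le\log\sum_f\E e^{Y_f}\le\log|\cN_{s/2}|+(e-1)\frac{2ua}{s}\lesssim\frac{n\ell+ua}{s}.
\]
Multiply by $s$ and sum over $s$.
\end{proof}

\subsection{Covering the convex hull}

Taking a convex hull can greatly increase covering numbers. If we allow a small relative error, it costs little.

\begin{lemma}\label{lem:hull}
Let $t\in\cT$ and $0<\gamma<1$. There is a set $\tilde\cC$ of functions on $P$ with $\log|\tilde\cC|\lesssim n\ell^4/(\gamma^3t)$ such that, for every $h\in\cC$, some $\tilde h\in\tilde\cC$ satisfies $|h-\tilde h|\le\gamma(h+t)$ on $P$.
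\end{lemma}

\begin{proof}
Let $\kappa:=\gamma/20$. Let $s$ range over $t,2t,4t,\dots$, up to the first value that is at least $3n$. There are $J\lesssim\ell$ such values. Define
\[
\psi_t(z):=\min\{z,t\},\qquad\psi_s(z):=\min\{z,s\}-\min\{z,s/2\}\quad(s>t).
\]
These functions are $1$-Lipschitz and sum to $z$ on $[0,3n]$, and $0\le\psi_s\le s$ there.

For $f=N(x)$ with $\|x\|\le1$, choose $f^s\in\cN_{\kappa s}$ within $\kappa s$ of $f$ on $P$. If $s>t$ and $f(i)<s/4$, then $\psi_s(f(i))=\psi_s(f^s(i))=0$. Therefore $|f-\sum_s\psi_s(f^s)|\le\kappa(t+8f)$ on $P$.

Write $h\in\cC$ as $\E f$ for a random $f$ of this form, and put $h_s:=\E\psi_s(f^s)$. Then
\[
\Big|h-\sum_sh_s\Big|\le\kappa(t+8h),\qquad\text{and so}\qquad\sum_sh_s\le2h+t.
\]
Let $\tilde h_s$ be the average of $r_s$ independent copies of $\psi_s(f^s)$. By Bernstein's inequality, at each point of $P$,
\[
\Pr\big[|\tilde h_s-h_s|>\kappa h_s+\kappa t/J\big]\le2\exp\big(-c\,r_s\kappa^2t/(Js)\big).
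\]
For $r_s:=\lceil CsJ\ell/(\kappa^2t)\rceil$, some choice of $\tilde h_s$ avoids this event at every point of $P$. Then $\tilde h:=\sum_s\tilde h_s$ satisfies $|h-\tilde h|\le\kappa(10h+3t)\le\gamma(h+t)$. The logarithm of the number of possible $\tilde h$ is at most
\[
\sum_sr_s\log|\cN_{\kappa s}|\lesssim\frac{nJ^2\ell^2}{\kappa^3t}.\qedhere
\]
\end{proof}

\section{Sparsification analysis}

\begin{definition}
A \emph{bucket} is a finite sequence $(i_1,\dots,i_\rho)$ of indices. It \emph{separates} a pair $(f,g)\in\cC\times\cC$ if, for some position $a$,
\[
f(i_a)-g(i_a)>\sum_{b\ne a}\big(f(i_b)+g(i_b)\big).
\]
A family of buckets separates $(f,g)$ if one of its members does.
\end{definition}

Deleting dummy entries from a bucket does not affect separation. For $f,g\in\cC$, write $\Delta_{f,g}:=f-(1+\delta)g$.

\subsection{A single scale}

Fix $t\in\cT$, and let $\tau=\tau_t$, $k=k_t$ and $\sigma=\sigma_t$. We first replace $\sigma$ by a uniform measure on few points. This is what removes the dependence on $m$.

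\begin{lemma}\label{lem:pool}
There is a multiset $P$, whose size is a multiple of $2k$ and satisfies $\log(2|P|)\le\ell$, such that the uniform measure $\pi$ on $P$ obeys
\[
\int f\,d\pi\le\frac{3t}{\tau}\qquad\text{and}\qquad\pi\{\Delta_{f,g}>t/2\}\ge\sigma\{\Delta_{f,g}>t\}-\frac1{2k}\qquad\forall f,g\in\cC.
\]
\end{lemma}

\begin{proof}
Draw $p$ independent samples from $\sigma$. The unit ball has a $(1/p)$-net of size $(3p)^n$ in the norm $\|\cdot\|$, and $N_i\le3n\|\cdot\|$ for every $i$. By (F2), the functions $N(x)$ with $\|x\|\le1$ have Rademacher average $O(n\sqrt{n\log(2p)/p})$. The same bound holds for their convex hull $\cC$, and for the class of all $\Delta_{f,g}$.

Let $\phi$ vanish on $(-\infty,t/2]$, equal $1$ on $[t,\infty)$, and be linear in between. It is $(2/\delta)$-Lipschitz. By (F2), the expected sum of the uniform deviations for the two classes $\cC$ and $\{\phi(\Delta_{f,g})\}$ is $O(\delta^{-1}n\sqrt{n\log(2p)/p})$. This is below $1/(2k)$ for a multiple $p$ of $2k$ with $p\le(2nk/\delta)^C$. Fix a sample for which both deviations are below $1/(2k)$.

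The second claim follows from $\one_{\{z>t\}}\le\phi(z)\le\one_{\{z>t/2\}}$. The first follows from \eqref{eq:mean} and $t/\tau\ge1/2$. Finally, $\log k\lesssim q\log(2n\Gamma/\e)$, so $\log(2p)\le\ell$.
\end{proof}

\begin{lemma}\label{lem:scale}
There is a universal constant $c_0\in(0,1)$ such that the following holds for every integer $1\le\rho\le\max\{1,c_0\tau/\ell\}$. There is a family of
\[
O\Big(\frac{nk\ell^4}{\delta^3t\rho}\Big)
\]
buckets of length $\rho$ that separates every pair $(f,g)$ with $\sigma\{\Delta_{f,g}>t\}>1/k$.
\end{lemma}

\begin{proof}
Note that $\rho\le k$. Take $P$ and $\pi$ from Lemma~\ref{lem:pool}, and treat repeated elements of $P$ as distinct points.

\medskip\noindent\emph{Test sets.}
Apply Lemma~\ref{lem:hull} with $\gamma=\delta/32$. Let $\tilde f,\tilde g$ approximate $f,g\in\cC$, and put
\[
V:=\{i\in P:\tilde f(i)-(1+\delta/2)\tilde g(i)>3t/8\}.
\]
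We have $(1+\delta/2)(1+\gamma)\le(1+\delta)(1-\gamma)$ and $(1+\delta/2)(1-\gamma)\ge1+\gamma$. Hence, on $P$,
\[
(1-\gamma)\Delta_{f,g}-3\gamma t\le\tilde f-(1+\delta/2)\tilde g\le(1+\gamma)(f-g)+3\gamma t.
\]
It follows that $\{\Delta_{f,g}>t/2\}\subseteq V\subseteq\{f-g>t/4\}$ on $P$.

From each possible $V$ with $\pi(V)\ge1/(2k)$, select a subset $U$ with $\pi(U)=1/(2k)$. Let $\cU$ be the resulting family. Then $\log|\cU|\lesssim n\ell^4/(\delta^3t)$. By Lemma~\ref{lem:pool}, every pair $(f,g)$ in the statement satisfies
\begin{equation}\label{eq:test}
f-g>t/4\ \text{ on }U,\quad\text{for some }U\in\cU.
\end{equation}

\medskip\noindent\emph{Random buckets.}
Let $d:=\lceil Cn\ell^4/(\delta^3t)\rceil$ with $C$ large. Draw $\lceil8kd/\rho\rceil$ buckets, each consisting of $\rho$ independent samples from $\pi$. This is the claimed number of buckets, because $t\le3n$ and $\rho\le k$.

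Fix $U\in\cU$. A bucket meets $U$ with probability $1-(1-\frac1{2k})^\rho\ge\rho/(4k)$. By the Chernoff bound, at least $d$ buckets meet $U$, except with probability $e^{-d/4}$.

Condition on which buckets meet $U$, and on the first position at which each of them does so. Consider the first $d$ of these buckets. In each, call the first entry in $U$ \emph{marked}, and call the other $\rho-1$ entries \emph{companions}. The companions are independent, and each is uniform on $P$ or on $P\setminus U$. So each has density at most $2$ with respect to $\pi$, and every $h\in\cC$ has mean at most $6t/\tau$ on it. Define
\[
Y:=\sup_{h\in\cC}\ \sum_{j=1}^d\min\Big\{1,\ \frac8t\sum_{i\text{ a companion in bucket }j}h(i)\Big\}.
\]
If $\rho=1$, then $Y=0$. Otherwise, Lemma~\ref{lem:empirical} with $u=d(\rho-1)$ and $a=6t/\tau\ge1$ gives
\[
\E Y\lesssim\frac{d\rho\ell}{\tau}+\frac{n\ell^2}{t}.
\]
Thus $\E Y\le d/2$ if $c_0$ is small and $C$ is large. Changing one bucket changes $Y$ by at most $1$, so the bounded differences inequality gives $\Pr[Y\ge d]\le e^{-d/2}$.

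\medskip\noindent\emph{Conclusion.}
For $C$ large we have $|\cU|(e^{-d/4}+e^{-d/2})<1$. So there is an outcome in which, for every $U\in\cU$, at least $d$ buckets meet $U$ and $Y<d$.

Given $(f,g)$, take $U$ as in \eqref{eq:test} and $h:=(f+g)/2\in\cC$. Since $Y<d$, in one of the $d$ buckets the sum of $f+g$ over the companions is less than $t/4$. At the marked entry, $f-g>t/4$. This bucket separates $(f,g)$.
\end{proof}

\subsection{Combining the scales}

\begin{theorem}\label{thm:separate}
There is a family of buckets of length at most $\sqrt n$, whose size obeys \eqref{eq:size}, that separates every pair $f,g\in\cC$ with $\Phi((f-g)_+)>\e$. If $n^{q/2}$ is replaced by $n^{(q+1)/2}$ in \eqref{eq:size}, the buckets can be taken to have length one.
\end{theorem}

\begin{proof}
Take the union over $t\in\cT$ of the families from Lemma~\ref{lem:scale}. Suppose that $(f,g)$ is not separated. Then $T_t:=\{\Delta_{f,g}>t\}$ satisfies $\sigma_t(T_t)\le1/k_t$ for every $t$. By \eqref{eq:hit}, $v_t(T_t)\le2\eta$.

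Recall that $\Delta_{f,g}\le f\le3n$. At any index where $\Delta_{f,g}>\delta$, some $t\in\cT$ therefore has $t<\Delta_{f,g}\le\min\{f,2t\}$. Hence
\[
(f-g)_+\le\delta g+\delta\one+\sum_{t\in\cT}\min\{f,2t\}\one_{T_t}.
\]
By \eqref{eq:one} and \eqref{eq:C}, we get $\Phi((f-g)_+)\le2\delta+2\eta|\cT|=\e$.

It remains to count. We have $k_t\le2(\Gamma\tau_t\ell/\delta)^q$ and $t\ge\tau_t/2$. So the number of buckets at scale $t$ is at most a constant times
\[
\frac{\Gamma^q\ell^{q+4}}{\delta^{q+3}}\cdot\frac{n\,\tau_t^{\,q-1}}{\rho}.
\]
With $\rho=\max\{1,\lfloor c_0\tau_t/\ell\rfloor\}\gtrsim\tau_t/\ell$, the last factor is $O(\ell n\tau_t^{q-2})=O(\ell n^{q/2})$. With $\rho=1$, it is at most $n^{(q+1)/2}$. There are at most $\ell$ scales.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:subset}]
To each bucket $\beta=(i_1,\dots,i_\rho)$ from Theorem~\ref{thm:separate}, associate the seminorm $\tilde N_\beta:=\sum_bN_{i_b}$. In the linear case $N_i(x)=|\ip{a_i}{x}|$, use $\tilde N_\beta(x):=|\sum_b\ip{a_{i_b}}{x}|$ instead. After undoing the normalization, the vector $\tilde N(x)$ equals $SN(x)$, respectively $|SAx|$, for a matrix $S$ of the required form. In both cases, for every position $a$,
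\[
N_{i_a}-\sum_{b\ne a}N_{i_b}\le\tilde N_\beta\le\sum_bN_{i_b}.
\]
If $\beta$ separates $f=N(x)$ and $g=\sum_jN(x_j)$, it follows that
\[
\tilde N_\beta(x)>\sum_bg(i_b)\ge\sum_j\tilde N_\beta(x_j).
\]
Thus, whenever $\|x\|\le1$ and $\sum_j\|x_j\|\le1$,
\begin{equation}\label{eq:dom}
\tilde N(x)\le\sum_j\tilde N(x_j)\quad\Longrightarrow\quad\Phi\Big(\Big(N(x)-\sum_jN(x_j)\Big)_+\Big)\le\e.
\end{equation}
This implication is unchanged by the normalization.

Discard the buckets for which $\tilde N_\beta$ is identically zero, and define
\[
\Psi(z):=\inf\Big\{\sum_j\|x_j\|:|z|\le\sum_j\tilde N(x_j)\Big\},
\]
where the infimum is over finite sequences $(x_j)$. The function $\Psi$ is finite, homogeneous, subadditive and monotone. It is positive away from $0$ because $\tilde N_\beta\le3n\rho\|\cdot\|$. So $\Psi$ is a monotone norm, and clearly $\Psi(\tilde N(x))\le\|x\|$.

For the lower bound, let $\|x\|=1$, and suppose that $\tilde N(x)\le\sum_j\tilde N(x_j)$ with $r:=\sum_j\|x_j\|\le1$. By \eqref{eq:dom},
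\[
1=\Phi(N(x))\le\Phi\Big(\sum_jN(x_j)\Big)+\e\le r+\e.
\]
Hence $\Psi(\tilde N(x))\ge1-\e$.
\end{proof}

\section{Lower bounds}

Let $|\cdot|_2$ denote the Euclidean norm on $\R^n$. For a sufficiently small constant $c_q>0$, put
\[
s:=\lfloor c_qn/\log n\rfloor,\qquad\lambda:=\sqrt{2/s},\qquad K:=\big\lfloor(4\sqrt q\,D\lambda)^{-q}\big\rfloor .
\]
For large $n$ we have $K\asymp_{q,D}(n/\log n)^{q/2}$.

Let $u_1,\dots,u_K$ be independent uniform vectors in $\{\pm n^{-1/2}\}^n$. With high probability, $|\ip{u_l}{u_{l'}}|\le\lambda$ for $l\ne l'$, by Hoeffding's inequality. Also with high probability, $\sum_{l\in I}\ip{u_l}{x}^2\le2|x|_2^2$ for all $x$ and all $|I|\le s$; this is the upper restricted isometry bound \cite{BDDW08}. Fix such vectors. If $|x|_2=1$, then fewer than $s$ indices satisfy $|\ip{u_l}{x}|>\lambda$, and so
\begin{equation}\label{eq:rip}
\sum_{l:\,|\ip{u_l}{x}|>\lambda}\ip{u_l}{x}^2\le2.
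\end{equation}

\subsection{Arbitrary linear measurements}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $A$ have rows $u_1,\dots,u_K$. By \eqref{eq:rip}, every unit vector $x$ has $\|Ax\|_q^q\le2^{q/2}+K\lambda^q\le2^q$. Thus $\|Ax\|_q\le2|x|_2$ for all $x$.

After discarding zero rows and rescaling the coordinates of $\Psi$, we may assume that the rows $g_1,\dots,g_M$ of $\tilde A$ are unit vectors. Put $c_{jl}:=|\ip{g_j}{u_l}|$. Fix $l$. Since $\|Au_l\|_q\ge1$, a norming functional for $|\tilde Au_l|$ gives $\nu\in\R_+^M$ with
\[
\sum_j\nu_jc_{jl}\ge\frac1D,\qquad\sum_j\nu_j|\ip{g_j}{x}|\le\|Ax\|_q\quad\forall x.
\]
Averaging the second inequality over a standard Gaussian $x$ gives $\sum_j\nu_j\le2\sqrt q\,K^{1/q}\le1/(2D\lambda)$. The same inequality gives $|\sum_j\pm\nu_jg_j|_2\le2$ for every choice of signs. Averaging the square over the signs, we get $\sum_j\nu_j^2\le4$. Therefore
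\[
\frac1{2D}\le\sum_{j:\,c_{jl}>\lambda}\nu_jc_{jl}\le2\Big(\sum_{j:\,c_{jl}>\lambda}c_{jl}^2\Big)^{1/2}.
\]
Square this, sum over $l$, and apply \eqref{eq:rip} to each $g_j$. The result is $K/(16D^2)\le2M$.
\end{proof}

\subsection{Subsets of the rows}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Index the rows by $(i,l)\in[n]\times[K]$. For $(\alpha,\beta)\in\R^n\times\R^n$, define
\[
(A(\alpha,\beta))_{i,l}:=\alpha_i+\ip{u_l}{\beta},\qquad
\Phi(y):=\Big(\sum_{l=1}^K\Big(\frac1n\sum_{i=1}^n|y_{i,l}|\Big)^q\Big)^{1/q}.
\]
Property (P2) holds with $\Gamma=1$, because $z\mapsto z^q$ is superadditive on $\R_+$.

Fix $l$, and let $I_l:=\{i:(i,l)\in I\}$. On the rows in $I$ we have $|A(0,u_l)|\le A(\lambda\one+\one_{I_l},0)$. Since $\Phi(A(0,u_l))\ge1$ and $\Psi$ is monotone,
\[
\frac1D\le\Phi\big(A(\lambda\one+\one_{I_l},0)\big)=K^{1/q}\Big(\lambda+\frac{|I_l|}n\Big).
\]
As $K^{1/q}\lambda\le1/(2D)$, this forces $|I_l|\ge\lambda n$. Summing over $l$ gives $|I|\ge K\lambda n$, which is the claimed bound.
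\end{proof}

\section{Applications}

\subsection{Banach lattices}

We use two classical facts.
\begin{itemize}
\item Every finite-dimensional subspace of a Banach lattice $X$ is, for every $\gamma>0$, $(1+\gamma)$-isomorphic to a subspace of the span of finitely many disjoint elements of $X^{**}$. Moreover, $X^{**}$ has the same cotype constants as $X$. See \cite{JL01}.
\item An infinite-dimensional Banach space $X$ contains $(1+\gamma)$-isomorphic copies of $\ell_{q_X}^K$ for all $K$ and all $\gamma>0$ \cite{MP76}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Suppose $X$ has cotype $q$. The span of finitely many disjoint elements of $X^{**}$ is $\R^m$ with a norm satisfying (P1) and (P2), where $\Gamma$ is the cotype constant of $X$. The linear case of Theorem~\ref{thm:main} gives the upper bound, because a monotone norm on $\R^M$ is the same thing as a space with a $1$-unconditional basis. Letting $q$ decrease to $q_X$ shows that the upper limit is at most $q_X/2$.

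If $q_X<\infty$, the second fact and Theorem~\ref{thm:lower}(a), applied with $2D$ in place of $D$, show that the lower limit is at least $q_X/2$. If $q_X=\infty$, then $X$ contains almost isometric copies of every finite-dimensional space. Theorem~\ref{thm:lower}(a) then applies for every $q$.
\end{proof}

\subsection{Superadditive losses}

\begin{proof}[Proof of Corollary~\ref{cor:loss}]
Superadditivity gives $L(0)=0$. For $s>0$, let $\Phi_s$ be the monotone norm whose unit ball is $\{L\le s\}$. By convexity, $\Phi_s(y)\le1+L(y)/s$.

We check (P2). Suppose that $\Phi_s(y)=1$, and put $b_l:=\Phi_s(y\one_{T_l})\le1$ for disjoint sets $T_l$. The growth condition gives $L(y\one_{T_l})\ge b_l^qs$. Superadditivity and monotonicity then give $\sum_lb_l^q\le1$. So $\Gamma=1$.

Let $\alpha:=\e/(q+1)$. For each power of two $s\in[s_{\min},2s_{\max}]$, construct the matrix $SA$ of Theorem~\ref{thm:main} for $\Phi_s$ with accuracy $\alpha/2$. Let $\tilde A$ consist of the nonzero rows of all these matrices. Define
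\[
\tilde L(z):=\inf\Big\{\sum_j\lambda_jL(Ax_j):|z|\le\sum_j\lambda_j|\tilde Ax_j|\Big\},
\]
where the infimum is over finite convex combinations. This function is finite, convex and monotone, and $\tilde L(\tilde Ax)\le L(Ax)$.

Suppose that $L(Ax)\in[s/2,s]$ for one of the chosen $s$. Consider a combination that is admissible for $z=\tilde Ax$ and has value $r\le L(Ax)$. Then $\Phi_s(Ax)\le1$ and $\sum_j\lambda_j\Phi_s(Ax_j)\le2$. Apply \eqref{eq:dom} to $x/2$ and the vectors $\lambda_jx_j/2$. We obtain
\[
|Ax|\le g+\alpha h,\qquad g:=\sum_j\lambda_j|Ax_j|,
\]
for some $h\ge0$ with $\Phi_s(h)\le1$. Here $L(g)\le r$ and $L(h)\le s\le2L(Ax)$. By the growth condition and convexity,
\[
L(Ax)\le(1+\alpha)^qL\Big(\frac{g+\alpha h}{1+\alpha}\Big)\le(1+\alpha)^{q-1}\big(r+2\alpha L(Ax)\big).
\]
Hence $r\ge(1-(q+1)\alpha)L(Ax)=(1-\e)L(Ax)$.
\end{proof}

\end{document}
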